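\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\GD}{\Gamma_{\rm D}}
\newcommand{\GN}{\Gamma_{\rm N}}
\renewcommand{\d}{\mathrm d}

\begin{document}

\title[Unidirectional diffusion via positive resolvents]
{Strong solutions of the unidirectional diffusion equation via positive
resolvents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Akagi and Kimura on the existence
of strong solutions to $\partial_t u=(\Delta u+f)_+$, where $f$ is square
integrable and lies below an $L^2$-function of the space variable.
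Replacing the Laplacian by its Yosida approximation turns the problem into
an ordinary differential equation in $L^2$. For this equation the key
one-sided bound on $\Delta u$ follows at once from the positivity of the
resolvent. No time discretization, obstacle problem or compact embedding is
used. We also recover their theorems on uniqueness, comparison and
long-time behavior, under weaker assumptions.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A damaged material does not heal, so a variable that measures damage can
move in only one direction. Phase field models of fracture often enforce
this by keeping only the positive part of the driving force. The model
equation of this kind is
\begin{equation}\label{eqn}
\partial_t u=(\Delta u+f)_+ \quad\mbox{ in }\ \Omega\times(0,\infty),
\end{equation}
where $\Omega\subset\R^n$ is a bounded Lipschitz domain, $f=f(x,t)$ is given
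and $s_+:=\max\{s,0\}$. Akagi and Kimura~\cite{AK} proved that \eqref{eqn}
has a \emph{strong} solution, that is, one with $\partial_t u$ and
$\Delta u$ in $L^2$, when $f$ is square integrable and
$f(x,t)\le f^*(x)$ for some $f^*\in L^2(\Omega)$. They also established
uniqueness, a comparison principle and convergence as $t\to\infty$. Our
purpose is to give a simpler proof of the existence theorem and to derive
the other three results by the same method.

The difficulty is to estimate $\Delta u$. The energy inequality controls
$\partial_t u$, and hence the positive part of $\Delta u+f$, but the
negative part does not appear in the equation. What closes the gap is the
inequality
\begin{equation}\label{onesided}
-\Delta u\le \max\{f^*,-\Delta u_0\},\qquad u_0:=u|_{t=0},
\end{equation}
which was found in~\cite{AK} for time-discrete solutions.

We recall the methods used so far. Equation \eqref{eqn} can be written as a
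doubly nonlinear evolution equation, and the theory of Barbu~\cite{Barbu}
and Arai~\cite{Arai} applies if $f$ has an integrable time derivative with
values in $L^2(\Omega)$. To avoid that assumption, Akagi and Kimura use the
backward Euler scheme, in which every step is an elliptic obstacle problem.
Adapting an argument of Gustafsson~\cite{Gus}, they prove a
Lewy--Stampacchia inequality for these problems and iterate it to get
\eqref{onesided}. They pass to the limit by compactness, a chain rule and
maximal monotonicity. Related approaches have been taken for the fractional
Laplacian by Kow and Kimura~\cite{KK} and for a quasistatic problem by Akagi
and Sato~\cite{AS}. Kimura and Negri~\cite{KN} analyze three discrete
schemes and obtain existence, uniqueness and comparison for weak solutions
of the Dirichlet problem with any square integrable $f$. For those
solutions $\Delta u$ need not be in $L^2$.

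Here we let $A=-\Delta$, put $J_\lambda=(I+\lambda A)^{-1}$ and
$A_\lambda=\lambda^{-1}(I-J_\lambda)$, and solve the ordinary differential
equation $\partial_t u_\lambda=(f-A_\lambda u_\lambda)_+$ in $L^2(\Omega)$.
Since $\partial_t u_\lambda\ge0$ and $J_\lambda$ preserves signs, the
function $v_\lambda=A_\lambda u_\lambda$ satisfies
$$
\lambda\,\partial_t v_\lambda
=\partial_t u_\lambda-J_\lambda\partial_t u_\lambda
\le \partial_t u_\lambda=(f-v_\lambda)_+ .
$$
Thus $v_\lambda$ cannot increase where it exceeds $f^*$, which is
\eqref{onesided} for $u_\lambda$. This line replaces the whole regularity
theory for obstacle problems. One further elementary inequality
(Lemma~\ref{L:error}) identifies the weak limit of $u_\lambda$ as a
solution. It also shows that every strong solution is the limit of
$u_\lambda$, which gives uniqueness and reduces comparison to Gronwall's
lemma.

Several ingredients come from earlier work. The closest is that of Akagi and
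Efendiev~\cite{AE}, who apply the same kind of approximation to the
autonomous equation $\partial_t u=(\Delta u-u^3+\kappa u)_+$ and control the
negative part of the driving force by energy estimates. For $f$ independent
of $t$, the function $f-v_\lambda$ solves a nonlocal one-phase Stefan
problem, and the sign argument above is the counterpart of the retention
property proved by Br\"andle, Chasseigne and Quir\'os~\cite{BCQ}.
Lemma~\ref{L:error} is a form of Minty's monotonicity argument~\cite{Minty},
built on the pointwise inequality used for uniqueness in~\cite{AK}. Our
contribution is the observation that the Yosida approximation yields the
pointwise bound \eqref{onesided} directly, with no regularity of $f$ in
time, together with the short proofs that result.

Section~\ref{S:main} states the results, and Section~\ref{S:res} collects
standard facts on $J_\lambda$. In Section~\ref{S:uni} we introduce the
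approximate equation and prove uniqueness. Existence and comparison are
proved in Section~\ref{S:ex}, and convergence as $t\to\infty$ in
Section~\ref{S:long}. Section~\ref{S:other} contains two complements on the
initial and boundary conditions.

\bigskip
\noindent
{\bf Notation.}
We set $H:=L^2(\Omega)$, $Q_T:=\Omega\times(0,T)$ and
$Q:=\Omega\times(0,\infty)$. The inner product and norm are $(\cdot,\cdot)$
and $\|\cdot\|$ in $H$ or $H^n$, and $(\cdot,\cdot)_T$ and $\|\cdot\|_T$ in
$L^2(Q_T)=L^2(0,T;H)$. We write $u'=\partial_t u$ and
$a\vee b=\max\{a,b\}$. Inequalities between functions hold almost
everywhere. The trace operator is $\gamma_0$, and $\cH^{n-1}$ is the surface
measure.

\section{Main results}\label{S:main}

Split $\partial\Omega$ into a relatively open part $\GD$ and its complement
$\GN$, either of which may be empty, and let $\nu$ be the outer unit normal.
We study the problem
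\begin{equation}\label{P}
\partial_t u=(\Delta u+f)_+\ \mbox{ in }\Omega,\qquad
u=0\ \mbox{ on }\GD,\qquad
\partial_\nu u=0\ \mbox{ on }\GN,\qquad u|_{t=0}=u_0 .
\end{equation}
Let $V:=\{v\in H^1(\Omega)\colon \gamma_0v=0\mbox{ on }\GD\}$, and let $A$
be the realization of $-\Delta$ in $H$ with these boundary conditions. That
is, $v\in D(A)$ and $Av=h$ mean that $v\in V$, $h\in H$ and
$$
(\nabla v,\nabla\varphi)=(h,\varphi)\quad\mbox{ for all }\ \varphi\in V .
$$
The operator $A$ is self-adjoint and nonnegative, with $D(A^{1/2})=V$ and
$\|A^{1/2}v\|=\|\nabla v\|$. We give $D(A)$ the graph norm.

\begin{Def}[Strong solution]\label{D:sol}
Let $u_0\in H$ and $f\in L^2(Q_T)$. A \emph{strong solution} of \eqref{P} on
$[0,T]$ is a function
\begin{equation}\label{class}
u\in W^{1,2}(0,T;H)\cap L^2(0,T;D(A))\quad\mbox{ with }\ u(0)=u_0
\end{equation}
such that $u'=(f-Au)_+$ in $Q_T$. A strong solution on $[0,\infty)$ is a
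function with this property for every $T>0$.
\end{Def}

\begin{Rem}[The $H^2$-setting]\label{R:H2}
The results of~\cite{AK} are stated with $X\cap V$ in place of $D(A)$, where
$X:=\{v\in H^2(\Omega)\colon\partial_\nu v=0\mbox{ on }\GN\}$. Except for
uniqueness, they assume the elliptic regularity condition
\begin{equation}\label{reg}
D(A)=(I+A)^{-1}H\subset H^2(\Omega).
\end{equation}
The two settings are linked by Green's formula
$$
(\nabla v,\nabla\varphi)=(-\Delta v,\varphi)
+\int_{\GN}(\partial_\nu v)\,\varphi\,\d\cH^{n-1}
\quad\mbox{ for }\ v\in H^2(\Omega),\ \varphi\in V .
$$
It shows that $X\cap V$ always embeds continuously in $D(A)$. Conversely,
under \eqref{reg} the boundary integral vanishes for all $v\in D(A)$ and
$\varphi\in V$, which is the Neumann condition. (See
Section~\ref{S:other} for the exceptional case in which the interface
$\GN\cap\overline{\GD}$ has positive surface measure.) Then
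\begin{equation}\label{DA}
D(A)=X\cap V,
\end{equation}
with equivalent norms by the open mapping theorem, and the four theorems
below contain those of~\cite{AK}. Their proofs use neither \eqref{reg} nor
\eqref{DA}.
\end{Rem}

\begin{Th}[Uniqueness]\label{T:uni}
For $u_0\in H$ and $f\in L^2(Q_T)$, problem \eqref{P} has at most one strong
solution on $[0,T]$.
\end{Th}

The main theorem is the following.

\begin{Th}[Existence]\label{T:ex}
Let $T>0$, $u_0\in D(A)$ and $f\in L^2(Q_T)$, and suppose that $f\le f^*$ in
$Q_T$ for some $f^*\in H$. Then \eqref{P} has a strong solution $u$ on
$[0,T]$, and
\begin{equation}\label{bound}
Au\le f^*\vee Au_0\quad\mbox{ in }\ Q_T .
\end{equation}
\end{Th}

Comparison holds for all strong solutions, whether or not $f^*$ exists.

\begin{Th}[Comparison principle]\label{T:comp}
Let $u^1$, $u^2$ be strong solutions on $[0,T]$ with data $(u_0^1,f^1)$,
$(u_0^2,f^2)$ in $H\times L^2(Q_T)$. If $u_0^1\le u_0^2$ and $f^1\le f^2$,
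then $u^1\le u^2$ in $Q_T$.
\end{Th}

In the last theorem we drop the hypothesis $f\in L^\infty(0,\infty;H)$
of~\cite{AK}.

\begin{Th}[Convergence as $t\to\infty$]\label{T:long}
Let $u_0\in D(A)$, and assume that
\begin{enumerate}[{\rm (H1)}]
\item $\cH^{n-1}(\GD)>0$;
\item $f-f_\infty\in L^2(Q)$ for some $f_\infty\in H$;
\item $f\le f^*$ in $Q$ for some $f^*\in H$.
\end{enumerate}
Then the strong solution $u$ on $[0,\infty)$ converges strongly in $V$, as
$t\to\infty$, to some $z\in D(A)$ with
\begin{equation}\label{z}
z\ge u_0,\qquad f_\infty\le Az\le f^*\vee Au_0 .
\end{equation}
If moreover $f\le f_\infty$ in $Q$, then $z$ is the unique solution of
\begin{equation}\label{VI}
z\in K:=\{v\in V\colon v\ge u_0\},\qquad
(\nabla z,\nabla(v-z))\ge(f_\infty,v-z)\ \mbox{ for all }\ v\in K .
\end{equation}
\end{Th}

\section{Resolvents of the Laplacian}\label{S:res}

For $\lambda>0$ put
$$
J_\lambda:=(I+\lambda A)^{-1},\qquad
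A_\lambda:=AJ_\lambda=\lambda^{-1}(I-J_\lambda).
$$
(The symbol $A_\lambda$ has a different meaning in~\cite{AK}.) The following
facts are classical.

\begin{Lem}\label{L:res}
\begin{enumerate}[{\rm (i)}]
\item $J_\lambda$ and $A_\lambda$ are symmetric nonnegative operators on
$H$, of norm at most $1$ and $1/\lambda$ respectively, and
$(A_\lambda v,v)\le\|\nabla v\|^2$ for $v\in V$.
\item As $\lambda\to0$, we have $J_\lambda h\to h$ in $H$ for $h\in H$,
$A_\lambda v\to Av$ in $H$ for $v\in D(A)$, and $A_\lambda w\to Aw$ in
$L^2(Q_T)$ for $w\in L^2(0,T;D(A))$.
\item If $h\in H$ and $h\ge0$, then $J_\lambda h\ge0$.
\end{enumerate}
\end{Lem}

\begin{proof}
Parts (i) and (ii) follow from the spectral theorem and dominated
convergence, since $J_\lambda$ and $A_\lambda$ correspond to the functions
$1/(1+\lambda\xi)$ and $\xi/(1+\lambda\xi)$ of $\xi\ge0$.

For (iii), recall that $w\in H^1(\Omega)$ implies $w_+\in H^1(\Omega)$ and
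$\nabla w_+=\chi_{\{w>0\}}\nabla w$ (see~\cite[Lemma~7.6]{GT}). If
$w_k\in C^1(\overline\Omega)$ and $w_k\to w$ in $H^1(\Omega)$, then
$(w_k)_+\to w_+$ weakly in $H^1(\Omega)$, so that
$\gamma_0(w_+)=(\gamma_0w)_+$. Hence $w_+\in V$ whenever $w\in V$. Now take
$w:=-J_\lambda h$ and test $w+\lambda Aw=-h$ with $w_+$. We get
$\|w_+\|^2+\lambda\|\nabla w_+\|^2=-(h,w_+)\le0$, so $w\le0$.
\end{proof}

The functionals $h\mapsto(A_\lambda h,h)$ and $h\mapsto\|h_+\|^2$ are of
class $C^1$ on $H$. Their compositions with any $w\in W^{1,2}(0,T;H)$ are
therefore absolutely continuous, and
\begin{equation}\label{diff}
\frac{\d}{\d t}(A_\lambda w,w)=2(A_\lambda w,w'),\qquad
\frac{\d}{\d t}\|w_+\|^2=2(w',w_+).
\end{equation}
Integrating the first identity and dropping the nonnegative term at $t=T$,
we obtain
\begin{equation}\label{mono}
2(A_\lambda w,w')_T\ge-(A_\lambda w(0),w(0)).
\end{equation}

\section{Approximation by an ordinary differential equation and uniqueness}
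\label{S:uni}

Fix $u_0\in H$ and $f\in L^2(Q_T)$. For each $\lambda>0$ there is a unique
$u_\lambda\in W^{1,2}(0,T;H)$ with
\begin{equation}\label{ODE}
u_\lambda'=(f-A_\lambda u_\lambda)_+,\qquad u_\lambda(0)=u_0 .
\end{equation}
Indeed, $w\mapsto u_0+\int_0^{\,\cdot}(f-A_\lambda w)_+\,\d s$ is a
contraction with constant $1/2$ on $C([0,T];H)$ for the norm
$\sup_t e^{-2t/\lambda}\|w(t)\|$. The next lemma compares $u_\lambda$ with a
function that is not assumed to be a solution.

\begin{Lem}\label{L:error}
Let $u$ satisfy \eqref{class} and set $p:=(f-Au)_+$. Then
\begin{equation}\label{error}
\|u_\lambda'-p\|_T^2\le(Au-A_\lambda u_\lambda,\,u'-p)_T
+(Au-A_\lambda u,\,u_\lambda'-u')_T .
\end{equation}
\end{Lem}

\begin{proof}
For real $a$, $b$ we have $(a_+-b_+)^2\le(a-b)(a_+-b_+)$. Take
$a=f-A_\lambda u_\lambda$ and $b=f-Au$, and write $w:=u_\lambda-u$. Then
\begin{align*}
\|u_\lambda'-p\|_T^2&\le(Au-A_\lambda u_\lambda,\,u_\lambda'-p)_T\\
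&=(Au-A_\lambda u_\lambda,\,u'-p)_T+(Au-A_\lambda u,\,w')_T
-(A_\lambda w,w')_T .
\end{align*}
Since $w(0)=0$, \eqref{mono} gives $(A_\lambda w,w')_T\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:uni}]
If $u$ is a strong solution, then $p=u'$. Hence \eqref{error} and
Lemma~\ref{L:res}\,(ii) give
$\|u_\lambda'-u'\|_T\le\|Au-A_\lambda u\|_T\to0$, and so
\begin{equation}\label{conv}
u_\lambda\to u\quad\mbox{ in }\ C([0,T];H)\quad\mbox{ as }\ \lambda\to0 .
\end{equation}
As $u_\lambda$ is determined by the data, so is $u$.
\end{proof}

\section{Existence and comparison of solutions}\label{S:ex}

\begin{proof}[Proof of Theorem~\ref{T:ex}]
Let $u_\lambda$ solve \eqref{ODE}, and put
$$
v_\lambda:=A_\lambda u_\lambda\in W^{1,2}(0,T;H),\qquad
g_\lambda:=f^*\vee A_\lambda u_0\in H .
$$
By Lemma~\ref{L:res}\,(ii), $g_\lambda\to f^*\vee Au_0$ in $H$ as
$\lambda\to0$.

\smallskip
\noindent\emph{Step 1: the one-sided bound.}
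Since $u_\lambda'\ge0$, Lemma~\ref{L:res}\,(iii) gives
$$
\lambda v_\lambda'=u_\lambda'-J_\lambda u_\lambda'\le u_\lambda'
=(f-v_\lambda)_+ .
$$
The right-hand side vanishes where $v_\lambda>g_\lambda$, because
$f\le g_\lambda$. By \eqref{diff}, $\|(v_\lambda-g_\lambda)_+\|^2$ is
nonincreasing in $t$. It is zero at $t=0$, so $v_\lambda\le g_\lambda$ in
$Q_T$.

\smallskip
\noindent\emph{Step 2: the $L^2$-bound.}
Equation \eqref{ODE} says that $u_\lambda'+v_\lambda=f\vee v_\lambda$. By
Step~1 this function lies between $f$ and $g_\lambda$. Squaring, and using
\eqref{mono} and Lemma~\ref{L:res}\,(i), we find
$$
\|u_\lambda'\|_T^2+\|v_\lambda\|_T^2
=\|f\vee v_\lambda\|_T^2-2(A_\lambda u_\lambda,u_\lambda')_T
\le\|f\|_T^2+T\|g_\lambda\|^2+\|\nabla u_0\|^2 .
$$

\smallskip
\noindent\emph{Step 3: the limit.}
By Step~2, along a sequence $\lambda\to0$ we have $u_\lambda\to u$ weakly in
$W^{1,2}(0,T;H)$, with $u(0)=u_0$, and $v_\lambda\to v$ weakly in
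$L^2(Q_T)$. Consequently,
$$
J_\lambda u_\lambda=u_\lambda-\lambda v_\lambda\to u
\quad\mbox{ and }\quad
AJ_\lambda u_\lambda=v_\lambda\to v\quad\mbox{ weakly in }\ L^2(Q_T).
$$
The graph of $A$ in $L^2(Q_T)\times L^2(Q_T)$ is a closed subspace, hence
weakly closed. Thus $u$ satisfies \eqref{class} and $Au=v$, and
\eqref{bound} follows from Step~1.

Apply Lemma~\ref{L:error} to this $u$. The first term on the right of
\eqref{error} tends to zero because $A_\lambda u_\lambda\to Au$ weakly. The
second tends to zero because $A_\lambda u\to Au$ strongly and $u_\lambda'$
is bounded. So $u_\lambda'\to(f-Au)_+$ in $L^2(Q_T)$, and therefore
$u'=(f-Au)_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:comp}]
Let $u_\lambda^i$ solve \eqref{ODE} with data $(u_0^i,f^i)$, and set
$w:=u_\lambda^1-u_\lambda^2$. From $a_+-b_+\le(a-b)_+$ and $f^1\le f^2$ we
get
$$
\lambda w'\le(-\lambda A_\lambda w)_+=(J_\lambda w-w)_+ .
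$$
By Lemma~\ref{L:res}\,(iii), the right-hand side is at most
$J_\lambda(w_+)$ on the set $\{w>0\}$. Hence
$$
\frac\lambda2\,\frac{\d}{\d t}\|w_+\|^2\le(J_\lambda(w_+),w_+)\le\|w_+\|^2 .
$$
Since $w_+(0)=0$, Gronwall's lemma gives $u_\lambda^1\le u_\lambda^2$. Now
let $\lambda\to0$ and use \eqref{conv}.
\end{proof}

\section{Behavior of solutions for large times}\label{S:long}

We use the following chain rule, a special case
of~\cite[Lemme~3.3]{Brezis}: if $w\in W^{1,2}(0,T;H)\cap L^2(0,T;D(A))$,
then $w(t)\in V$ for all $t\in[0,T]$, and $\|\nabla w\|^2$ is absolutely
continuous with derivative $2(Aw,w')$. The energy argument in the first
step below follows~\cite{AK}. In the second step, \eqref{bound} takes the
place of the regularity and comparison theorems for the obstacle problem.

\begin{proof}[Proof of Theorem~\ref{T:long}]
Theorems~\ref{T:uni} and~\ref{T:ex} give a unique strong solution on
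$[0,\infty)$. By the equation and \eqref{bound},
\begin{equation}\label{two}
f-u'\le Au\le f^*\vee Au_0\quad\mbox{ in }\ Q .
\end{equation}

\smallskip
\noindent\emph{Step 1: convergence.}
Let $y\in D(A)$ satisfy $Ay\ge f_\infty$. Since $u'\ge0$ and
$(f-Au,u')=\|u'\|^2$, we have
\begin{equation}\label{energy}
\begin{split}
\frac{\d}{\d t}\|\nabla(u-y)\|^2&=2(f-Ay,u')-2\|u'\|^2\\
&\le2(f-f_\infty,u')-2\|u'\|^2\le\|f-f_\infty\|^2-\|u'\|^2 .
\end{split}
\end{equation}
By (H1) and Poincar\'e's inequality, $\|\nabla\cdot\|$ is an equivalent norm
on $V$ and $A$ is invertible. The choice $y=A^{-1}f_\infty$ shows, by (H2),
that $u'\in L^2(Q)$ and that $u(t)$ is bounded in $V$. As $u$ is
nondecreasing in $t$, monotone convergence gives $u(t)\to z$ in $H$ for some
$z\ge u_0$.

Choose times $t_k\to\infty$ at which $u(t_k)\in D(A)$ and \eqref{two} holds,
and such that $u'(t_k)\to0$ and $f(t_k)\to f_\infty$ in $H$. By \eqref{two},
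$Au(t_k)$ is bounded in $H$. Hence $z\in D(A)$ and $Au(t_k)\to Az$ weakly,
and \eqref{z} follows from \eqref{two}. Furthermore,
$$
\|\nabla(u(t_k)-z)\|^2=(Au(t_k)-Az,\,u(t_k)-z)\to0 .
$$
We may now take $y=z$ in \eqref{energy}, which gives
$$
\sup_{t\ge t_k}\|\nabla(u(t)-z)\|^2\le\|\nabla(u(t_k)-z)\|^2
+\int_{t_k}^\infty\|f-f_\infty\|^2\,\d t\to0 .
$$

\smallskip
\noindent\emph{Step 2: identification of the limit.}
Suppose that $f\le f_\infty$, and let $E:=\{x\in\Omega\colon Az>f_\infty\}$.
For a.e.\ $s>0$ we have $u(s)\in D(A)$. For such $s$, Step~1 applies to the
solution $u(s+\cdot)$ with $f^*=f_\infty$, and its limit is again $z$. Thus
$$
Az\le f_\infty\vee Au(s).
$$
On $E$ this forces $Au(s)\ge Az>f_\infty\ge f(s)$. Hence $u'(s)=0$ on $E$
for a.e.\ $s$, and so $z=u_0$ on $E$. Outside $E$ we have $Az=f_\infty$ by
\eqref{z}. Therefore, for every $v\in K$,
$$
(\nabla z,\nabla(v-z))-(f_\infty,v-z)
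=\int_E(Az-f_\infty)(v-u_0)\,\d x\ge0 ,
$$
which is \eqref{VI}. If $\bar z$ is another solution of \eqref{VI}, we test
each inequality with the other solution and add. This gives
$\|\nabla(z-\bar z)\|^2\le0$, so $\bar z=z$.
\end{proof}

\section{Further remarks on the initial and boundary conditions}
\label{S:other}

The proof of existence needs only an upper bound on $-\Delta u_0$. It
therefore also gives a partial smoothing effect, of the kind studied
in~\cite{AE} and in the journal version of~\cite{AK}.

\begin{Prop}
In Theorem~\ref{T:ex}, the assumption $u_0\in D(A)$ may be replaced by the
following one: $u_0\in V$, and there is $g_0\in H$ with
$(\nabla u_0,\nabla\varphi)\le(g_0,\varphi)$ for all nonnegative
$\varphi\in V$. The bound \eqref{bound} then reads $Au\le f^*\vee g_0$.
\end{Prop}

\begin{proof}
For nonnegative $h\in H$, Lemma~\ref{L:res} gives
$$
(A_\lambda u_0,h)=(\nabla u_0,\nabla J_\lambda h)\le(g_0,J_\lambda h)
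=(J_\lambda g_0,h).
$$
Thus $A_\lambda u_0\le J_\lambda g_0$, and the proof of Theorem~\ref{T:ex}
applies with $g_\lambda:=f^*\vee J_\lambda g_0$.
\end{proof}

Finally, we return to \eqref{DA}. Under \eqref{reg}, every $v\in D(A)$
satisfies $\int_{\GN}(\partial_\nu v)\varphi\,\d\cH^{n-1}=0$ for all
$\varphi\in V$. Taking $\varphi$ smooth and supported away from
$\overline{\GD}$, we get $\partial_\nu v=0$ on
$\GN\setminus\overline{\GD}$. This proves \eqref{DA} whenever
$\cH^{n-1}(\GN\cap\overline{\GD})=0$. For an interface of positive measure,
the step from the weak to the pointwise Neumann condition is taken for
granted in~\cite{AK}. The next proposition shows that the existence theorem,
as formulated there, cannot hold without \eqref{DA}. So working in $D(A)$
loses no case.

\begin{Prop}
Assume \eqref{reg}. Suppose that, for $u_0=0$ and every nonnegative $f\in H$
independent of $t$, problem \eqref{P} has a strong solution in
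$L^2(0,T;X\cap V)$. Then \eqref{DA} holds.
\end{Prop}

\begin{proof}
Put $S(t)f:=\int_0^te^{-sA}f\,\d s$. If $f\ge0$, then
$f-AS(t)f=e^{-tA}f=\lim_{k}(J_{t/k})^kf\ge0$, so $S(\cdot)f$ is a strong
solution. By Theorem~\ref{T:uni}, $S(t)f\in X\cap V$ for a.e.\ $t$. By
linearity this is true for each $f\in H$. If $f$ is an eigenfunction of $A$,
then $S(t)f$ is a positive multiple of $f$, and hence $f\in X\cap V$. The
eigenfunctions span a dense subspace of $D(A)$, since $A$ has compact
resolvent. By \eqref{reg} and the closed graph theorem, $X\cap V$ is closed
in $D(A)$, and \eqref{DA} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AE} G.~Akagi and M.~Efendiev,
\emph{Allen--Cahn equation with strong irreversibility},
European J. Appl. Math. {\bf 30} (2019), 707--755; arXiv:1801.09450.

\bibitem{AK} G.~Akagi and M.~Kimura,
\emph{Unidirectional evolution equations of diffusion type},
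arXiv:1501.01072 (2015); revised version in J. Differential Equations
{\bf 266} (2019), 1--43. Statements are quoted from the arXiv version.

\bibitem{AS} G.~Akagi and K.~Sato,
\emph{Evolution equations with complete irreversibility and energy
conservation}, arXiv:2212.12174.

\bibitem{Arai} T.~Arai,
\emph{On the existence of the solution for
$\partial\varphi(u'(t))+\partial\psi(u(t))\ni f(t)$},
J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf 26} (1979), 75--96.

\bibitem{Barbu} V.~Barbu,
\emph{Existence theorems for a class of two point boundary problems},
J. Differential Equations {\bf 17} (1975), 236--257.

\bibitem{BCQ} C.~Br\"andle, E.~Chasseigne and F.~Quir\'os,
\emph{A nonlocal one-phase Stefan problem that develops mushy regions},
arXiv:1109.5510.

\bibitem{Brezis} H.~Br\'ezis,
\emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans
les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

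\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed.,
Springer, Berlin, 1983.

\bibitem{Gus} B.~Gustafsson,
\emph{A simple proof of the regularity theorem for the variational
inequality of the obstacle problem},
Nonlinear Anal. {\bf 10} (1986), 1487--1490.

\bibitem{KN} M.~Kimura and M.~Negri,
\emph{Weak solutions for gradient flows under monotonicity constraints},
arXiv:1908.10111.

\bibitem{KK} P.-Z.~Kow and M.~Kimura,
\emph{The Lewy--Stampacchia inequality for the fractional Laplacian and its
application to anomalous unidirectional diffusion equations},
arXiv:1909.00588.

\bibitem{Minty} G.~J.~Minty,
\emph{Monotone (nonlinear) operators in Hilbert space},
Duke Math. J. {\bf 29} (1962), 341--346.

\end{thebibliography}

\end{document}
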